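\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\inv}{^{-1}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Fourier coefficients and the Hao-Ng isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'edos, Kaliszewski, Quigg and Robertson proved that Cuntz-Pimsner
algebras and Katsura ideals both commute with reduced crossed products by
discrete groups, provided that the group is exact or the action has the
approximation property. We obtain both assertions from one short comparison
of Fourier coefficients. The argument applies to all locally compact groups,
and the assertion about Cuntz-Pimsner algebras needs neither hypothesis.
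We also show that the assertion about Katsura ideals characterizes exact
groups.
\end{abstract}
\maketitle

\section{Introduction}

Let a locally compact group $G$ act on a $C^*$-correspondence $(X,A)$.
One can then form the Cuntz-Pimsner algebra and the reduced crossed product
in either order, and the \emph{reduced Hao-Ng isomorphism}
\begin{equation}\label{iso}
\OO_{X\rtimes_r G}\cong \OO_X\rtimes_r G
\end{equation}
says that the order does not matter. Hao and Ng \cite{HN} proved this for
amenable groups. The main theorem of B\'edos, Kaliszewski, Quigg and
Robertson \cite[Theorem~5.5]{BKQR} concerns a discrete group that is exact,
or whose action on $A$ has Exel's approximation property. It gives
\eqref{iso} together with the equality of ideals
\begin{equation}\label{ideals}
J_{X\rtimes_r G}=J_X\rtimes_r G,
\end{equation}
where $J$ denotes the Katsura ideal. In the second case it also allows full
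crossed products in \eqref{iso}. Their proof derives \eqref{ideals} from
Exel's theorems on induced ideals in Fell bundle algebras, and then deduces
\eqref{iso}.

The isomorphism \eqref{iso} is now known without restriction. It was proved
by $C^*$-envelope methods for discrete groups by Katsoulis \cite{Katsoulis},
and for locally compact groups by Dor-On and Thompson \cite{DT}. The shortest
earlier proof we know of is that of Mukohara and Suzuki
\cite[Section~6]{MS}, which allows degenerate correspondences. It combines
the Gauge-Invariant Uniqueness Theorem with two properties of reduced crossed
products: they preserve injective maps, and they preserve essential ideals
(see also the account in \cite[Section~1.2]{Par}). For full crossed products
the isomorphism can fail \cite{DTfull, MS}.

Here we prove all of \cite[Theorem~5.5]{BKQR}, and \eqref{iso} in the
generality of \cite{MS}, directly from the definition of the Katsura ideal.
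An element $b$ of $J_{X\rtimes_r G}$ acts on $X\rtimes_r G$ as a compact
operator $c$, and the issue is whether $b=c$ in $\OO_X\rtimes_r G$. We
observe that each Fourier coefficient of $b$ lies in $J_X$ and acts on $X$
as the corresponding coefficient of $c$. The defining relation of $\OO_X$
then says that these coefficients are equal. So $b=c$, which gives
\eqref{iso}. Since the coefficients of $b$ lie in $J_X$, we get
\eqref{ideals} for exact groups at the same time. No essential ideals,
induced-ideal theorems or $C^*$-envelopes are involved.

The starting point is borrowed from \cite{BKQR}, where it is shown, for
discrete $G$, that the conditional expectation maps $J_{X\rtimes_r G}$ into
$J_X$. What we add is to take the coefficients of $c$ along with those of
$b$, and to use matrix coefficients of the regular representation when $G$
is not discrete. The reduction of \eqref{iso} to a covariance condition goes
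back to \cite{HN} and \cite{Kim}. Conditional expectations are also used by
Kakariadis and Paraskevas \cite{KP} to check a different covariance
condition, for product systems.

Section~\ref{reduced sec} contains the argument just described.
Section~\ref{full sec} treats the approximation property. In the last
section we show that \eqref{ideals}, unlike \eqref{iso}, really depends on
exactness.

\section{Preliminaries}

We fix a $C^*$-correspondence $(X,A)$, whose left action $\phi$ may be
degenerate, and a continuous action of a locally compact group $G$ on it.
Our notation is as follows:
\begin{itemize}
\item $[S]$ is the closed linear span of a set $S$;
\item $N=\ker\phi$, and
$J_X=\{a\in A:\phi(a)\in\KK(X),\ aN=0\}$;
\item $q:A\to A/J_X$ is the quotient map;
\item for a Toeplitz representation $(\psi,\pi)$, the homomorphism
$\psi^{(1)}$ on $\KK(X)$ is given by
$\theta_{x,y}\mapsto\psi(x)\psi(y)^*$.
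\end{itemize}

A Toeplitz representation is \emph{covariant} if
$\pi=\psi^{(1)}\circ\phi$ on $J_X$. The algebra $\OO_X$ is generated by the
universal covariant representation, which is injective
\cite[Proposition~4.11]{Katsura}. A representation \emph{carries a gauge
action} if for each $z\in\T$ some endomorphism of $C^*(\psi,\pi)$ fixes
$\pi(A)$ pointwise and multiplies $\psi(X)$ by $z$. The Gauge-Invariant
Uniqueness Theorem \cite[Theorem~6.4]{Katsura} states that an injective
covariant representation carrying a gauge action induces an isomorphism
$\OO_X\to C^*(\psi,\pi)$.

Given an injective Toeplitz representation, we identify $A$ and $X$ with
their images. Then $\psi^{(1)}$ identifies $\KK(X)$ with $K:=[XX^*]$, acting
on $X$ by left multiplication. In these terms, $a\in A$ belongs to $J_X$
exactly when
\begin{equation}\label{katsura}
aN=0\quad\text{and}\quad (a-k)X=0\ \text{ for some }k\in K,
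\end{equation}
and covariance means that \eqref{katsura} forces $a=k$. Since
$X^*N=(NX)^*=0$, we have $KN=0$, and therefore
\begin{equation}\label{meet}
A\cap K\subset J_X.
\end{equation}

Next let $\beta$ be an action of $G$ on a $C^*$-algebra $B$. For a closed
invariant subspace $V\subset B$, let $\wt V$ be the closure of $C_c(G,V)$ in
$B\rtimes_r G$. If $V$ is a $C^*$-subalgebra, then $\wt V=V\rtimes_r G$
\cite[Lemma~A.16]{EKQR}. For any two closed invariant subspaces,
\begin{equation}\label{product}
[\wt V\wt W]=\wt{[VW]}\quad\text{and}\quad (\wt V)^*=\wt{V^*}.
\end{equation}
Only the inclusion $\supset$ in the first identity is not immediate from the
formulas for convolution and involution. Write $h\otimes v$ for the function
$s\mapsto h(s)v$. The functions $h\otimes vw$, with $h\in C_c(G)$, $v\in V$
and $w\in W$, span an $L^1$-dense subspace of $C_c(G,[VW])$, and
$(p\otimes v)*(h\otimes w)\to h\otimes vw$ in $L^1$. Here, and below, $p$
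runs through nonnegative functions in $C_c(G)$ of integral $1$ whose supports
shrink to the identity. The same argument proves \eqref{product} for closures
in the full crossed product.

From now on $A$, $X$, $N$, $K$ and $J_X$ are regarded as subspaces of
$\OO_X$. All are invariant under the induced action of $G$. The module
operations and inner product of $X\rtimes_r G$ are, by their definition,
those given by convolution and involution in $C_c(G,\OO_X)$. Hence the
crossed product correspondence is
\[
(Y,\wt A),\qquad\text{where }Y:=\wt X\subset\OO_X\rtimes_r G,
\]
and its inclusion in $\OO_X\rtimes_r G$ is an injective Toeplitz
representation. In particular \eqref{katsura} and \eqref{meet} apply to it.
By \eqref{product},
\begin{equation}\label{Y}
[YY^*]=\wt K\quad\text{and}\quad \wt N\,Y=0.
\end{equation}
Also by \eqref{product}, $Y$ and $\wt A$ generate $\OO_X\rtimes_r G$, because
products of elements of $A$, $X$ and $X^*$ span a dense subspace of $\OO_X$.

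\section{Hao-Ng for reduced crossed products}\label{reduced sec}

Recall that $G$ is \emph{exact} if, for every $G$-$C^*$-algebra $D$ and every
invariant ideal $I$, the kernel of $D\rtimes_r G\to(D/I)\rtimes_r G$ is
$I\rtimes_r G$.

\begin{thm}\label{main}
Let a locally compact group $G$ act on a $C^*$-correspondence $(X,A)$.
\begin{enumerate}
\item The inclusion of $(X\rtimes_r G,A\rtimes_r G)$ in $\OO_X\rtimes_r G$
induces an isomorphism $\OO_{X\rtimes_r G}\cong\OO_X\rtimes_r G$.
\item We have
$J_X\rtimes_r G\subset J_{X\rtimes_r G}\subset\ker(q\rtimes_r G)$.
In particular, if $G$ is exact then $J_{X\rtimes_r G}=J_X\rtimes_r G$.
\end{enumerate}
\end{thm}

We first list the properties of Fourier coefficients that we use.

\begin{lem}\label{coef}
For each action $\beta$ of $G$ on a $C^*$-algebra $B$ there are bounded
linear maps $E_i:B\rtimes_r G\to B$, indexed by a set depending only on $G$,
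such that:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item if $E_i(b)=0$ for all $i$, then $b=0$;
\item $E_i\circ(\rho\rtimes_r G)=\rho\circ E_i$ for every equivariant
homomorphism $\rho$;
\item $E_i(\wt V)\subset V$ for every closed invariant subspace $V$;
\item for such $V$, if $b\wt V=0$ then $E_i(b)V=0$.
\end{enumerate}
\end{lem}

For discrete $G$, which is the case needed for \cite[Theorem~5.5]{BKQR}, take
the usual Fourier coefficients, given on $C_c(G,B)$ by $E_s(f)=f(s)$.
Then (a)--(c) are standard, and (d) holds because $V\subset\wt V$ and
$E_s(bv)=E_s(b)\beta_s(v)$. The general case is proved after the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b\in J_Y$. By \eqref{katsura} and \eqref{Y}, we have $b\wt N=0$, and
$(b-c)Y=0$ for a unique $c\in\wt K$. By (c) and (d), for every $i$,
\begin{gather*}
E_i(b)\in A,\qquad E_i(c)\in K,\\
E_i(b)N=0,\qquad \bigl(E_i(b)-E_i(c)\bigr)X=0.
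\end{gather*}
This is \eqref{katsura} for $(X,A)$. As we are inside $\OO_X$, it follows
that
\begin{equation}\label{key}
E_i(b)=E_i(c)\in J_X\quad\text{for all }i.
\end{equation}

(1) By \eqref{key} and (a), $b=c$. So the inclusion of $(Y,\wt A)$ is
covariant. It is injective and generates $\OO_X\rtimes_r G$. It carries the
gauge action $\sigma_z\rtimes_r G$, since the gauge action $\sigma$ on
$\OO_X$ commutes with the action of $G$. The Gauge-Invariant Uniqueness
Theorem gives the isomorphism.

(2) By (b) and \eqref{key},
$E_i\bigl((q\rtimes_r G)(b)\bigr)=q(E_i(b))=0$ for all $i$, so
$b\in\ker(q\rtimes_r G)$ by (a). For the other inclusion, $J_X\subset A\cap K$
by covariance, so \eqref{Y} and \eqref{meet} give
$\wt{J_X}\subset\wt A\cap[YY^*]\subset J_Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{coef} for general $G$]
Represent $B$ faithfully and nondegenerately on a Hilbert space $H$. Then
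$B\rtimes_r G$ acts faithfully on $L^2(G,H)$ by
\[
(f\zeta)(s)=\int_G\beta_{s\inv}(f(t))\,\zeta(t\inv s)\,dt
\qquad(f\in C_c(G,B)).
\]
For $g,h\in C_c(G)$, define $W_h:H\to L^2(G,H)$ by $W_hw=h\otimes w$, and put
$E_{g,h}(b)=W_g^*\,b\,W_h$. The ranges of the $W_h$ span a dense subspace,
which gives (a). For $f\in C_c(G,B)$,
\[
E_{g,h}(f)=\int_G\int_G\overline{g(s)}\,h(t\inv s)\,
\beta_{s\inv}(f(t))\,dt\,ds.
\]
By continuity, this shows that $E_{g,h}$ takes values in $B$ and satisfies
(b) and (c).

For (d), let $v\in V$ and $w\in H$. Define $\eta\in C_c(G,V)$ by
$\eta(t)=h(t)\beta_t(v)$, and put $\check p(r)=p(r\inv)$. Substituting $t=sr$,
we get
\[
(\eta W_{\check p}w)(s)=\int_G p(r)\,h(sr)\,\beta_r(v)w\,dr
\ \longrightarrow\ h(s)vw,
\]
uniformly in $s$ and with supports in a fixed compact set. Thus
$bW_hvw=\lim\,(b\eta)W_{\check p}w=0$, and so $E_{g,h}(b)v=0$.
\end{proof}

\section{Hao-Ng for full crossed products}\label{full sec}

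An action of $G$ on $B$ is \emph{regular} if the canonical surjection
$\Lambda:B\rtimes G\to B\rtimes_r G$ is injective, and we then write
$B\rtimes G=B\rtimes_r G$. An action $\alpha$ of a discrete group on $A$ has
\emph{Exel's approximation property} if there is a net of finitely supported
functions $a_j:G\to A$ with $\sup_j\|\sum_t a_j(t)^*a_j(t)\|<\infty$ and
\[
\sum_t a_j(st)^*\,a\,\alpha_s(a_j(t))\longrightarrow a
\quad\text{for all }a\in A,\ s\in G.
\]
Such an action is regular \cite[Theorem~4.6]{Exel}. The functions
$q\circ a_j$ show that the action on $A/J_X$ has the approximation property
too, so it is also regular. The next result therefore contains the remaining
part of \cite[Theorem~5.5]{BKQR}.

\begin{thm}\label{regular}
If the actions of $G$ on $A$ and on $A/J_X$ are regular, then
$J_{X\rtimes_r G}=J_X\rtimes_r G$ and
\[
\OO_X\rtimes G=\OO_X\rtimes_r G\cong\OO_{X\rtimes_r G}=\OO_{X\rtimes G}.
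\]
\end{thm}

\begin{proof}
By regularity, $q\rtimes_r G=q\rtimes G$. The kernel of $q\rtimes G$ is the
closure of $C_c(G,J_X)$, since full crossed products preserve short exact
sequences \cite[Proposition~3.19]{Williams}. So $J_Y=\wt{J_X}$ by
Theorem~\ref{main}(2).

Since $A\rtimes G=\wt A$, we also have $X\rtimes G=Y$. The inclusions of
$C_c(G,X)$ and $C_c(G,A)$ in $\OO_X\rtimes G$ therefore extend to a Toeplitz
representation $(\psi,\pi)$ of $(Y,\wt A)$. By the full version of
\eqref{product}, it generates $\OO_X\rtimes G$, and
$\pi(J_Y)\subset\psi^{(1)}(\KK(Y))$ because $J_Y=\wt{J_X}$ and $J_X\subset K$.
Its composition with $\Lambda$ is the injective covariant representation of
Theorem~\ref{main}. In particular, $\Lambda$ is injective on
$\psi^{(1)}(\KK(Y))$, so $(\psi,\pi)$ is itself covariant. We obtain
surjections
\[
\OO_Y\longrightarrow\OO_X\rtimes G
\overset{\Lambda}{\longrightarrow}\OO_X\rtimes_r G
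\]
whose composition is the isomorphism of Theorem~\ref{main}(1). Hence both are
isomorphisms.
\end{proof}

\section{Concluding remarks}

It was left open in \cite[Section~5]{BKQR} whether \eqref{ideals} always
holds. It does not, since there are nonexact discrete groups \cite{Osajda}
and Theorem~\ref{main}(2) has the following converse.

\begin{prop}
If $J_{X\rtimes_r G}=J_X\rtimes_r G$ for every action of $G$ on a
nondegenerate correspondence, then $G$ is exact.
\end{prop}

\begin{proof}
Given a surjective homomorphism $\rho:D\to Q$, make the Hilbert
$(D\oplus Q)$-module $X_\rho=D\oplus\ell^2(\N,Q)$ into a nondegenerate
correspondence by
\[
\phi(d,d')\bigl(x,(y_n)\bigr)=\bigl(dx,(\rho(d)y_n)\bigr).
\]
Then $\ker\phi=0\oplus Q$, and $\phi(d,d')$ is compact if and only if
$\rho(d)=0$. Hence $J_{X_\rho}=\ker\rho\oplus0$.

If $\rho$ is $G$-equivariant, then $G$ acts coordinatewise on $X_\rho$, and
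$X_\rho\rtimes_r G=X_{\rho\rtimes_r G}$. Indeed, the algebraic direct sum
$C_c(G,D)\oplus\bigoplus_n C_c(G,Q)$ is dense in both, with the same
operations. So \eqref{ideals} for $X_\rho$ says that
$\ker(\rho\rtimes_r G)=(\ker\rho)\rtimes_r G$.
\end{proof}

The reduced Toeplitz isomorphism \cite[Theorem~3.2]{BKQR} also follows by
comparing coefficients. Inside the Toeplitz algebra $\TT_X$ we have
$A\cap K=0$ \cite[Corollary~4.5]{Katsura}, so $\wt A\cap\wt K=0$ by parts (a)
and (c) of Lemma~\ref{coef}. By \cite[Theorem~6.2]{Katsura}, a representation
that carries a gauge action and satisfies $\pi\inv(\psi^{(1)}(\KK(Y)))=0$
generates a copy of $\TT_Y$. Hence
$\TT_{X\rtimes_r G}\cong\TT_X\rtimes_r G$.

Finally, the property of essential ideals used in \cite{MS} is itself a
consequence of parts (a) and (d) of Lemma~\ref{coef}, so the two approaches
rest on related features of the regular representation. The saving here
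comes from applying the coefficients straight to the defining condition
\eqref{katsura}. This bypasses essential ideals, and the single line
\eqref{key} yields both \eqref{iso} and \eqref{ideals}.

\end{document}
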